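\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dell}{\operatorname{dell}}
\newcommand{\ddell}{\operatorname{ddell}}
\newcommand{\Findim}{\operatorname{Findim}}
\newcommand{\findim}{\operatorname{findim}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
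\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\modu}{\operatorname{mod}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\midst}{\mathrel{\mid_{\mathrm{st}}}}

\title[Annihilators of Tor and derived delooping levels]
{Annihilators of Tor and the gap phenomenon for derived delooping levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen recently constructed finite-dimensional monomial algebras \(B_r\) with
\[
   \Findim(B_r^{\op})=1,\qquad \ddell B_r=2r+1,
\]
thereby showing that the derived delooping level can exceed the opposite big
finitistic dimension by an arbitrarily large amount.  We give a short proof of
this theorem, for the same algebras and over any field.  It rests on the
following observation: if an endomorphism \(t\) of a left module \(Y\)
annihilates \(\Tor_{n+1}(-,Y)\), then \(t^n\) annihilates \(\Tor_n(M,Y)\)
whenever \(\ddell M<n\).  One explicit module \(Y\) then rules out all short
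resolutions at once.  Parity plays no role in the argument, so every positive
integer is the derived delooping level of a monomial algebra of opposite big
finitistic dimension one.
\end{abstract}

\maketitle

\section{Introduction}

For a finite-dimensional algebra \(A\), G\'elinas \cite{Gelinas} bounded the big
finitistic dimension of \(A^{\op}\) by the delooping level \(\dell A\).  The
derived delooping level of Guo and Igusa improves this bound:
\begin{equation}\label{eq:chain}
   \Findim(A^{\op})\leq\ddell A\leq\dell A;
\end{equation}
see \cite[Theorem~2.27]{GuoIgusa}.  The second inequality can be very far from an
equality, since the algebra of Kershaw and Rickard \cite{KershawRickard} has
\(\dell A=\infty\) and \(\ddell A=1\) \cite[Example~3.8]{GuoIgusa}.  Whether the
first one can be strict, and by how much, was left open in
\cite[Question~5.1]{GuoIgusa}.

Both points have now been settled.  Gao, Liu and Xu \cite{GaoLiuXu} characterized
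the inequality \(\ddell M\leq1\) by a two-step extension condition and found
algebras with \(\Findim(A^{\op})=1<2=\ddell A\).  Chen \cite{Chen} gave other
examples of this kind and proved that the difference is unbounded: by
\cite[Theorem~6.1]{Chen}, certain monomial algebras \(B_r\), \(r\geq1\), have
\(\Findim(B_r^{\op})=1\) and \(\ddell B_r=2r+1\).

The difficulty in that theorem is the lower bound for \(\ddell B_r\), which must
exclude every short resolution of a simple module.  Chen's proof passes to graded
modules over a truncated polynomial ring, by a functor shown to be exact on
torsionless modules.  It then rotates a hypothetical resolution into a
filtration, describes the images of all high syzygies, and proves a ghost lemma
in the graded stable category.  Our purpose is to reprove the theorem without any
of these steps.  We establish two results.

\begin{enumerate}[label=\textup{(\Roman*)},leftmargin=2.7em]
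\item Let \(n\geq1\), and let \(t\) be an endomorphism of a left \(A\)-module
\(Y\) that annihilates \(\Tor^A_{n+1}(-,Y)\).  Then
\[
   t^n\Tor^A_n(M,Y)\neq0\quad\Longrightarrow\quad\ddell M\geq n.
\]

\item Over any field and for every \(n\geq1\), there is a finite-dimensional
monomial algebra \(\Lambda_n\) such that
\[
   \Findim(\Lambda_n^{\op})=1,\qquad\ddell\Lambda_n=n.
\]
The algebra \(\Lambda_{2r+1}\) is Chen's algebra \(B_r\).  Hence this statement
contains \cite[Theorem~6.1]{Chen} and adds the even values.
\end{enumerate}

The proof of (I) is one application of the long exact sequence of \(\Tor\).  To
use it in (II), we only need the kernel of multiplication by one element of
\(\Lambda_n\), and this is read off from the path basis.  The other two estimates
in (II) both come from the fact that the radical of one projective module is
filtered by infinitely deloopable modules.  Beyond the definitions, the proofs
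use only standard homological algebra.

Several ingredients are due to others.  The construction of the algebras, the
syzygy formulas \eqref{eq:syzygies} and the first term of the resolution in
Proposition~\ref{prop:upper} come from \cite[Section~6]{Chen}, and our
endomorphism \(t\) is the counterpart of the ghost maps used there.  Statement
(I) extends the dimension-shifting arguments of \cite{Gelinas,GuoIgusa}, which
correspond to \(t=1\).  That annihilators multiply along exact sequences is a
familiar principle; it underlies the work of Iyengar and Takahashi on cohomology
annihilators \cite{IyengarTakahashi} and is an elementary form of the ghost lemma
\cite{Christensen}.  The contribution here is the criterion (I) and the left
module to which it is applied.  The results of \cite{Chen} on sub-derived levels
and on examples of small dimension are not reconsidered.

Section~\ref{sec:prelim} contains the definitions and one lemma on resolutions.
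We prove (I) in Section~\ref{sec:criterion} and (II) in
Section~\ref{sec:unbounded}.

\section{Preliminaries}\label{sec:prelim}

Fix a field \(K\) and a finite-dimensional \(K\)-algebra \(A\).  Unless it is
called a left module or a bimodule, a module is an object of \(\modu A\), the
category of finitely generated right \(A\)-modules.  The number
\(\Findim(A^{\op})\) is the supremum of the finite projective dimensions of
arbitrary left \(A\)-modules, and \(\findim(A^{\op})\) is the same supremum over
the finitely generated ones.  We write \(\Omega X\) for the kernel of a
projective cover of \(X\), and \(X\midst X'\) when \(X\) is a retract of \(X'\)
modulo maps factoring through projectives.  The next two definitions are those
of \cite{GuoIgusa}.

\begin{definition}
For \(k\geq1\), the \emph{\(k\)-delooping level} \(k\text{-}\dell M\) is the
infimum of the integers \(d\geq0\) such that
\[
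   \Omega^dM\midst\Omega^{d+k}X\qquad\text{for some }X\in\modu A.
\]
One puts \(\dell M=1\text{-}\dell M\), and calls \(M\) \emph{infinitely
deloopable} if \(k\text{-}\dell M=0\) for all \(k\geq1\).
\end{definition}

Since \(\Omega\) is an additive functor on the stable category, the displayed
condition holds for every \(d\geq k\text{-}\dell M\).  For the same reason, the
class of infinitely deloopable modules is closed under syzygies, finite direct
sums and direct summands.  It contains the projective modules.

\begin{definition}
The \emph{derived delooping level} \(\ddell M\) is the infimum of the integers
\(m\geq0\) admitting an exact sequence
\begin{equation}\label{eq:witness}
   0\longrightarrow C_m\longrightarrow\cdots\longrightarrow C_0
   \longrightarrow M\longrightarrow0
   \qquad\text{with}\qquad(i+1)\text{-}\dell C_i\leq m-i
\end{equation}
for \(0\leq i\leq m\).  The maximum of \(\ddell S\) over the simple modules
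\(S\) is denoted by \(\ddell A\).
\end{definition}

Zero terms are allowed in \eqref{eq:witness}, so this agrees with the usual
formulation by sequences of length at most \(m\).  In particular, a sequence
\eqref{eq:witness} exists for every \(m\geq\ddell M\).

The following lemma is a variant of the extension estimate
\cite[Lemma~3.1]{GuoIgusa}.

\begin{lemma}\label{lem:resolution}
If \(X\) has a filtration with \(q\geq1\) factors, all infinitely deloopable,
then there is an exact sequence
\[
   0\longrightarrow C_q\longrightarrow\cdots\longrightarrow C_1
   \longrightarrow X\longrightarrow0
\]
in which every \(C_i\) is infinitely deloopable.
\end{lemma}
\begin{proof}
For \(q=1\), take \(C_1=X\).  For \(q>1\), let \(X'\subseteq X\) be the bottom
factor.  The horseshoe lemma provides a projective module \(P\) and an
epimorphism \(P\to X/X'\) whose kernel \(Z\) is filtered by the syzygies of the
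other \(q-1\) factors.  Lifting this epimorphism to \(X\) gives an exact sequence
\[
   0\longrightarrow Z\longrightarrow X'\oplus P\longrightarrow X\longrightarrow0.
\]
Put \(C_1=X'\oplus P\) and apply induction to \(Z\).
\end{proof}

\section{An annihilator criterion for the derived delooping level}
\label{sec:criterion}

A left \(A\)-module \(Y\) with an endomorphism \(t\) is the same thing as an
\(A\)-\(K[t]\)-bimodule.  The groups \(\Tor^A_p(X,Y)\) are then \(K[t]\)-modules.
By naturality, the long exact sequence attached to a short exact sequence of
right modules, or of such bimodules, is \(K[t]\)-linear.

\begin{theorem}\label{thm:criterion}
Let \(n\geq1\), and let \(Y\) be an \(A\)-\(K[t]\)-bimodule such that \(t\)
annihilates \(\Tor^A_{n+1}(X,Y)\) for all \(X\in\modu A\).  If \(\ddell M<n\),
then \(t^n\) annihilates \(\Tor^A_n(M,Y)\).
\end{theorem}
\begin{proof}
Choose a sequence \eqref{eq:witness} with \(m=n-1\).  For \(0\leq i<n\), there is
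a module \(X_i\) with \(\Omega^{n-1-i}C_i\midst\Omega^nX_i\).  The functor
\(\Tor_1(-,Y)\) vanishes on projectives, so
\[
   \Tor_{n-i}(C_i,Y)\simeq\Tor_1(\Omega^{n-1-i}C_i,Y)
\]
is a \(K[t]\)-module summand of
\(\Tor_1(\Omega^nX_i,Y)\simeq\Tor_{n+1}(X_i,Y)\).  It is therefore annihilated by
\(t\).

Cut \eqref{eq:witness} into short exact sequences
\(0\to Z_{i+1}\to C_i\to Z_i\to0\), where \(Z_0=M\) and \(Z_n=0\).  In the exact
sequence
\[
   \Tor_{n-i}(C_i,Y)\longrightarrow\Tor_{n-i}(Z_i,Y)
   \longrightarrow\Tor_{n-i-1}(Z_{i+1},Y),
\]
the left term is annihilated by \(t\).  Descending induction from \(i=n\) shows
that \(t^{n-i}\) annihilates \(\Tor_{n-i}(Z_i,Y)\).  The case \(i=0\) is the
assertion.
\end{proof}

\begin{remark}
Taking \(\pd Y=n\) and \(t=1\) recovers the first inequality of \eqref{eq:chain}.
What we gain is that \(Y\) may have infinite projective dimension, provided that
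\(t\) acts trivially on \(\Tor_{n+1}(-,Y)\).
\end{remark}

\section{Monomial algebras with prescribed derived delooping level}
\label{sec:unbounded}

Let \(n\geq1\), and set \(h=n+1\) and \(N=h^2\).  Consider the quiver
\[
\begin{tikzcd}[column sep=large,row sep=large]
   1 \arrow[r,"\alpha_1"] & 2 \arrow[r,"\alpha_2"]
   & \cdots \arrow[r,"\alpha_{N-1}"] & N\\
   & 0 \arrow[ul,bend left=30,"a"] \arrow[ul,"\beta_1"']
       \arrow[u,"\beta_2"'] \arrow[urr,"\beta_N"']
       \arrow[loop below,"\gamma"] & &
\end{tikzcd}
\]
which has one arrow \(\beta_i:0\to i\) for each \(1\leq i\leq N\).  Paths compose
from left to right.  An \emph{\(\alpha\)-path} is a path, possibly trivial, that
avoids the vertex \(0\).  Let \(\Lambda=\Lambda_n\) be the quotient of the path
algebra over \(K\) by the monomial relations
\[
   \gamma^2,\qquad\gamma\beta_i,\qquad\beta_i\alpha_i,\qquad
   a\alpha_1\cdots\alpha_h,\qquad\text{all \(\alpha\)-paths of length }2h.
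\]
With \(x=\alpha_1+\cdots+\alpha_{N-1}\), the path basis of \(\Lambda\) consists
of the \(\alpha\)-paths of length less than \(2h\) together with
\[
   e_0,\qquad\gamma,\qquad\beta_i\quad(1\leq i\leq N),\qquad
   ax^s,\ \gamma ax^s\quad(0\leq s<h).
\]
For \(n=2r+1\), we have \(h=2r+2\) and \(N=(r+1)\cdot2h\).  Thus
\(\Lambda_{2r+1}\) is the algebra \(B_r\) of \cite[Section~6]{Chen}, where our
vertex \(0\) is called \(N+1\).

\begin{theorem}\label{thm:main}
For all \(n\geq1\),
\[
   \findim(\Lambda_n^{\op})=\Findim(\Lambda_n^{\op})=1,
   \qquad\ddell\Lambda_n=n.
\]
\end{theorem}

\subsection{Two syzygies}

Let \(S_i\) be the simple module at vertex \(i\), and put
\[
   P_0=e_0\Lambda,\qquad G=\gamma\Lambda,\qquad U=a\Lambda,\qquad
   V=\bigoplus_{i=1}^NK\beta_i\simeq\bigoplus_{i=1}^NS_i.
\]
The module \(U\) is uniserial, with composition factors \(S_1,\ldots,S_h\) from
top to socle.  The path basis shows that \(\rad P_0=G\oplus U\oplus V\), and that
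left multiplication by \(\gamma\) on \(P_0\) has kernel \(G\oplus V\).  Thus
\begin{equation}\label{eq:syzygies}
   \Omega S_0=G\oplus U\oplus V,\qquad\Omega G\simeq G\oplus V.
\end{equation}
By induction, \(G\oplus V\) is a direct summand of \(\Omega^kG\) for each
\(k\geq1\).  In particular, \(G\) and \(S_1,\ldots,S_N\) are infinitely
deloopable.

\subsection{The opposite finitistic dimensions}

\begin{proposition}\label{prop:findim}
The little and big finitistic dimensions of \(\Lambda^{\op}\) are equal to \(1\).
\end{proposition}
\begin{proof}
Let \(Y\) be any left module of finite projective dimension.  For \(p,k\geq1\),
the group \(\Tor_p(G\oplus V,Y)\) is a summand of \(\Tor_{p+k}(G,Y)\), which is
zero for large \(k\).  So \(\Tor_p(-,Y)\) vanishes on \(G\) and on
\(S_1,\ldots,S_N\) for all \(p\geq1\), and hence also on \(U\).  By
\eqref{eq:syzygies},
\[
   \Tor_2(S_0,Y)\simeq\Tor_1(G\oplus U\oplus V,Y)=0.
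\]
Therefore \(\Tor_2(\Lambda/\rad\Lambda,Y)=0\).  As \(\rad\Lambda\) is nilpotent,
\(Y\) has a minimal projective resolution, and this Tor group is the top of its
term in degree two.  That term is thus zero, and \(\pd Y\leq1\).

On the other hand, \(\Lambda a=\langle a,\gamma a\rangle_K\) is isomorphic to
\(\Lambda e_0=\langle e_0,\gamma\rangle_K\) and lies in the radical of
\(\Lambda e_1\).  Hence \(\Lambda e_1/\Lambda a\) has projective dimension
exactly \(1\).
\end{proof}

\subsection{A resolution of length \texorpdfstring{$n$}{n}}

\begin{proposition}\label{prop:upper}
The inequality \(\ddell\Lambda\leq n\) holds.
\end{proposition}
\begin{proof}
The simples \(S_1,\ldots,S_N\) have derived delooping level zero.  For \(S_0\),
let
\[
   C_0=P_0/(G\oplus\soc U\oplus V).
\]
Then \(\Omega C_0\simeq G\oplus S_h\oplus V\) is infinitely deloopable, so
\(\dell C_0\leq1\leq n\).  The kernel of \(C_0\to S_0\) is \(U/\soc U\), whose
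composition factors are \(S_1,\ldots,S_n\).  Resolving this kernel by
Lemma~\ref{lem:resolution} gives an exact sequence
\[
   0\longrightarrow C_n\longrightarrow\cdots\longrightarrow C_1
   \longrightarrow C_0\longrightarrow S_0\longrightarrow0
\]
with \(C_1,\ldots,C_n\) infinitely deloopable.  It satisfies \eqref{eq:witness}
with \(m=n\).
\end{proof}

\subsection{The Tor obstruction}

Divide the vertices \(1,\ldots,N\) into \(n+1\) consecutive blocks of size \(h\),
and put
\[
   I_j=\{(j-1)h+1,\ldots,jh\},\qquad
   \varepsilon_j=\sum_{i\in I_j}e_i,\qquad
   F_j=\Lambda\varepsilon_j\qquad(1\leq j\leq n+1).
\]
The projective left module \(F_j\) is spanned by the paths ending in \(I_j\).  We
make it a \(\Lambda\)-\(K[t]\)-bimodule by letting \(t\) act as right
multiplication by \(\varepsilon_jx\varepsilon_j\).  In other words, \(t\) appends
the next arrow \(\alpha_i\) to a path, and gives zero if this leaves the block.

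For \(1\leq j\leq n\), we have \(\varepsilon_jx^h=x^h\varepsilon_{j+1}\), and so
\[
   (\varepsilon_jx\varepsilon_j)\,x^h
   =\varepsilon_jx^{h+1}\varepsilon_{j+1}
   =x^h\,(\varepsilon_{j+1}x\varepsilon_{j+1}).
\]
Right multiplication by \(x^h\) is therefore a bimodule map
\(d_j:F_j\to F_{j+1}\).  Define sub-bimodules
\[
   Y_0=\langle ax^s,\gamma ax^s\mid0\leq s<h\rangle_K\subseteq F_1,\qquad
   Y_j=\operatorname{Im}d_j,\qquad
   E_j=\langle\beta_i\mid i\in I_j\rangle_K\subseteq F_j.
\]
The relations \(\beta_i\alpha_i\) show that \(t\) annihilates \(E_j\).  As a left
module, \(Y_0\) is the direct sum of the \(h\) modules
\(\Lambda ax^s\simeq\Lambda e_0\), so it is projective.  Moreover, as
\(K[t]\)-modules,
\begin{equation}\label{eq:top}
   S_0\otimes_\Lambda Y_0\simeq Y_0/\gamma Y_0\simeq K[t]/(t^h),
\end{equation}
where the class of \(ax^s\) corresponds to \(t^s\).

\begin{lemma}\label{lem:kernel}
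For \(1\leq j\leq n\), there is an exact sequence of bimodules
\[
   0\longrightarrow Y_{j-1}\oplus E_j\longrightarrow F_j
   \xrightarrow{\ d_j\ }Y_j\longrightarrow0.
\]
\end{lemma}
\begin{proof}
The map \(d_j\) sends a basis path to a basis path or to zero, and distinct
surviving paths have distinct images.  Its kernel is thus spanned by the basis
paths that it kills.  It kills every path starting at \(0\), because
\(\beta_ix=0=ax^h\).  Since \(jh+h\leq N\), it kills an \(\alpha\)-path exactly
when that path has length at least \(h\).

If \(j=1\), the paths in \(F_1\) starting at \(0\) span \(Y_0\oplus E_1\), and
every \(\alpha\)-path in \(F_1\) has length less than \(h\).  If \(j\geq2\), the
paths in \(F_j\) starting at \(0\) span \(E_j\).  The \(\alpha\)-paths in \(F_j\)
of length at least \(h\) are the nonzero images of basis paths under
\(d_{j-1}\), so they span \(Y_{j-1}\).
\end{proof}

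\begin{proposition}\label{prop:lower}
The simple module \(S_0\) satisfies \(\ddell S_0\geq n\).
\end{proposition}
\begin{proof}
Let \(X\in\modu\Lambda\) and \(1\leq j\leq n\).  As \(F_j\) is a projective left
module, Lemma~\ref{lem:kernel} gives isomorphisms of \(K[t]\)-modules
\begin{equation}\label{eq:shift}
   \Tor_{p+1}(X,Y_j)\simeq\Tor_p(X,Y_{j-1})\oplus\Tor_p(X,E_j)
   \qquad(p\geq1).
\end{equation}
When \(X=S_0\), this also holds for \(p=0\), since
\(S_0\otimes_\Lambda F_j=S_0\varepsilon_j=0\).

We use \eqref{eq:shift} twice, each time by induction on \(j\).  First,
\(\Tor_1(X,Y_0)=0\) and \(t\) annihilates every \(E_j\).  Taking \(p=j\), we find
that \(t\) annihilates \(\Tor_{j+1}(X,Y_j)\) for all \(X\) and all \(j\leq n\).
Second, taking \(X=S_0\) and \(p=j-1\), and starting from \eqref{eq:top}, we find
that \(K[t]/(t^h)\) is a summand of \(\Tor_j(S_0,Y_j)\) for all \(j\leq n\).

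Hence \(t\) annihilates \(\Tor_{n+1}(-,Y_n)\), whereas \(t^n=t^{h-1}\) does not
annihilate \(\Tor_n(S_0,Y_n)\).  Now apply Theorem~\ref{thm:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The finitistic dimensions are given by Proposition~\ref{prop:findim}.
Propositions~\ref{prop:upper} and~\ref{prop:lower} give
\(n\leq\ddell S_0\leq\ddell\Lambda_n\leq n\).
\end{proof}

\begin{corollary}
For \(r\geq1\), Chen's algebra \(B_r\) has \(\Findim(B_r^{\op})=1\) and
\(\ddell B_r=2r+1\).  Over any field, every nonnegative integer occurs as
\[
   \ddell A-\Findim(A^{\op})
\]
for a finite-dimensional monomial algebra \(A\) with \(\Findim(A^{\op})=1\).
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with \(n=2r+1\) for the first statement, and with
arbitrary \(n\) for the second.
\end{proof}

\end{document}
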